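\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\CU}{\mathcal U}
\newcommand{\CV}{\mathcal V}
\newcommand{\CW}{\mathcal W}
\newcommand{\CL}{\mathcal L}
\newcommand{\CR}{\mathcal R}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\CE}{\mathcal E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ff}{{}^{\omega}2}
\DeclareMathOperator{\ot}{ot}

\begin{document}

\title{Ordinal ultrafilters without P-points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An $\omega^\delta$-ultrafilter in the sense of Baumgartner is hereditary if all its Rudin--Keisler predecessors are $\omega^\delta$-ultrafilters. We show that the exponents $\delta$ for which these exist can form any prescribed set of countable indecomposable ordinals. This determines all the possible values of the least ordinal complexity of an ultrafilter. In particular, there may be a discrete $\omega^\omega$-ultrafilter and no P-point.
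\end{abstract}

\maketitle

\section{Introduction}

The ordinal ultrafilters of Baumgartner \cite{Bau} form a scale of length $\omega_1$ whose first level consists of the P-points. A single P-point is enough to fill every level \cite[Theorem 4.2]{Bau}, but by a theorem of Shelah there may be no P-point; see \cite{Wim}, and \cite{CG,CGV} for later proofs. Is it a weaker assumption that there is an ultrafilter higher on the scale? It would not be if every ordinal ultrafilter had a P-point below it in the Rudin--Keisler ordering. Laflamme \cite[Theorem 3.4]{Laf} refuted this under CH, with an $\omega^\omega$-ultrafilter whose predecessors are all $\omega^\omega$-ultrafilters. We call such ultrafilters hereditary. Since CH also provides P-points, his example does not separate the existence statements.

In this paper we separate them at every level where this is possible. The exponent $\delta$ of a hereditary $\omega^\delta$-ultrafilter must be indecomposable, and we show that there is no other restriction: any set of countable indecomposable ordinals can be made the set of exponents that occur (Theorem \ref{main}). Hence, for each indecomposable $\delta$, there is a model in which $\omega^\alpha$-ultrafilters exist exactly for the nonzero multiples $\alpha$ of $\delta$ (Theorem \ref{levels}).

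Some larger classes were known to be nonempty in models without P-points. Shelah observed this for nowhere dense ultrafilters \cite[Section 3]{Bau}, and Horvath and \"Ozalp \cite{HO} proved it for Laver ultrafilters. Baumgartner pointed out that Shelah's argument fails for scattered ultrafilters, and left open whether the existence of a scattered ultrafilter yields a P-point. Our ultrafilters are even discrete, so the answer is no. The earlier arguments extend arbitrary filters with fewer than $\mathfrak c$ generators. This cannot work here, since by Brendle \cite{Bre} ordinal ultrafilters exist generically only when $\mathfrak d=\mathfrak c$, and then there are P-points. We instead carry ultrafilters from the ground model through the iteration. Shelah \cite{ShN} proposed ultrafilters built from well-founded trees as candidates for preservation of this kind; see also \cite{BCG}. We use such trees too, and prove the preservation theorem that we need.

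We now fix our terminology. Ultrafilters are nonprincipal and live on $\omega$ or another countable set. A function is \emph{$\CU$-nonconstant} if none of its fibres is in $\CU$. The \emph{predecessors} of $\CU$ are its images $f(\CU)$ under such functions, including $\CU$ itself. We write $f''X$ for the image of a set and $\ot A$ for order type. An ultrafilter is \emph{discrete} if every $f:\omega\to\ff$ maps one of its members onto a discrete set; scattered and nowhere dense ultrafilters are defined likewise. For binary sequences $x\ne z$, finite or infinite, $\Delta(x,z)$ is the length of their longest common initial segment. Powers $\omega^\alpha$ are ordinal powers, and the \emph{indecomposable} ordinals are these powers, including $1$. Stronger forcing conditions are smaller.

We write $K^{(\alpha)}$ for the $\alpha$th Cantor--Bendixson derivative, and use the following classical facts.
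\begin{enumerate}
\item[(F1)] A finite union of sets of ordinals of type less than $\omega^\alpha$ has type less than $\omega^\alpha$.
\item[(F2)] A countable $A\sub\omega_1$ has type at least $\omega^\alpha$ if and only if $\overline A^{(\alpha)}\neq\emptyset$.
\item[(F3)] If $K$ is compact metric and $K^{(\alpha)}=\emptyset$, the same holds for its continuous metric images.
\item[(F4)] Every nonempty countable compact metric space is homeomorphic to a countable ordinal, and embeds in $\ff$.
\end{enumerate}

\section{Basic facts on ordinal ultrafilters}

Given $h:\omega\to\omega_1$, the least order type of a set $h''X$ with $X\in\CU$ is indecomposable. We write it as $\omega^{\rho(\CU,h)}$.

\begin{defn}
\begin{enumerate}
\item The \emph{rank} of $\CU$ is $\rho(\CU)=\sup_h\rho(\CU,h)$. If $\rho(\CU)=\alpha<\omega_1$, then $\CU$ is an \emph{ordinal ultrafilter}, and more precisely an \emph{$\omega^\alpha$-ultrafilter}.
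\item An ordinal ultrafilter is \emph{hereditary} if all its predecessors have the same rank.
\item An \emph{$\alpha$-witness} for $\CU$ is a map $h:\omega\to\omega^\alpha$ such that $\ot h''X=\omega^\alpha$ for all $X\in\CU$.
\end{enumerate}
\end{defn}

The indexing in (1) is that of \cite{Laf}; Baumgartner says ``proper $\omega^\alpha$-ultrafilter''. Passing to a predecessor does not increase the rank, and the ultrafilters of rank $1$ are the P-points \cite[Theorem 4.1]{Bau}. If $\rho(\CU,h)=\alpha$, then collapsing a set $h''X$ of least type gives an $\alpha$-witness.

We need four lemmas. The case $\alpha=\omega$ of the first is due to Starosolski \cite{Sta}.

\begin{lem}\label{witness}
If $\rho(\CU)=\alpha<\omega_1$, then $\CU$ has an $\alpha$-witness.
\end{lem}

\begin{proof}
Otherwise there are $\beta_k$-witnesses $h_k$ with $0<\beta_0<\beta_1<\cdots$ converging to $\alpha$. Let $g_n$ be the map $(h_0,\dots,h_n)$ followed by a homeomorphism of $\prod_{k\le n}(\omega^{\beta_k}+1)$ with an ordinal. By (F2) and (F3), if $k\le n$ and $\ot h_k''Y\ge\omega^\beta$, then $\ot g_n''Y\ge\omega^\beta$.

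The countably many sets $\{i:h_k(i)<\theta\}$, for $\theta<\omega^{\beta_k}$, are outside $\CU$ and cover $\omega$. Partition $\omega$ into sets $P_n\notin\CU$ so that each of them is covered by finitely many $P_n$. Let $h$ agree with $g_n$ on $P_n$.

Fix $X\in\CU$ and $k$. The image of $X\sm\bigcup_{n\le k}P_n$ under $h_{k+1}$ has a bounded initial segment of type $\omega^{\beta_k}$. By (F1), $\ot h_{k+1}''(X\cap P_n)\ge\omega^{\beta_k}$ for some $n>k$. Thus $\ot h''X\ge\omega^{\beta_k}$. It follows that $\rho(\CU,h)=\alpha$, a contradiction.
\end{proof}

\begin{lem}\label{small}
Let $\rho(\CU)=\alpha<\omega_1$, let $h$ be an $\alpha$-witness, and let $m:\omega\to\omega$ be $\CU$-nonconstant. There are sets $A_l\sub\omega^\alpha$ of type less than $\omega^\alpha$ such that $\{n:h(n)\in A_{m(n)}\}\in\CU$.
\end{lem}

\begin{proof}
Choose $X\in\CU$ whose image under $n\mapsto\omega^\alpha\cdot m(n)+h(n)$ has type at most $\omega^\alpha$. Put $A_l=h''(X\cap m^{-1}\{l\})$. At most one of these sets has type $\omega^\alpha$; replace it by $\emptyset$.
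\end{proof}

The next lemma elaborates on the closing remarks of \cite{Laf}.

\begin{lem}\label{last}
Let $\rho(\CU)=\alpha<\omega_1$, and let $\delta$ be the last term when $\alpha$ is written as a nonincreasing sum of indecomposable ordinals. Then $\CU$ has a hereditary predecessor of rank at most $\delta$. In particular, the rank of a hereditary ultrafilter is indecomposable.
\end{lem}

\begin{proof}
Write $\alpha=\beta+\delta$ with $\beta<\alpha$, and fix an $\alpha$-witness $h$. Cut $\omega^\alpha$ into an $\omega$-sequence of consecutive bounded intervals, and let $g(n)$ be the index of the interval containing $h(n)$. Let $\gamma$ be the rank of $g(\CU)$, and $w$ a $\gamma$-witness for it.

For $X\in\CU$, the set $B=\{i:\ot h''(X\cap g^{-1}\{i\})\ge\omega^\beta\}$ is in $g(\CU)$, because $h''(X\sm g^{-1}B)$ has type at most $\omega^\beta$. So the image of $X$ under $n\mapsto\omega^\alpha\cdot w(g(n))+h(n)$ has type at least $\omega^\beta\cdot\omega^\gamma$. Hence $\beta+\gamma\le\alpha$ and $\gamma\le\delta$. A predecessor of $\CU$ of least rank is as required.
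\end{proof}

Recall that $X\in\CU\otimes\CW$ if $\{i:\{n:(i,n)\in X\}\in\CW\}\in\CU$. The following argument is in the style of those for sums in \cite{Bau}.

\begin{lem}\label{product}
If $\CU$ and $\CW$ have countable ranks $\alpha$ and $\beta$, then $\rho(\CU\otimes\CW)=\beta+\alpha$.
\end{lem}

\begin{proof}
The lexicographic product of two witnesses shows that the rank is at least $\beta+\alpha$. Conversely, let $h$ map $\omega\times\omega$ into a countable successor ordinal, equipped with a compatible metric. Put $z_i=\lim_{n\to\CW}h(i,n)$. Choose $X\in\CU$ so that the closure $Z$ of $\{z_i:i\in X\}$ has $Z^{(\alpha+1)}=\emptyset$. Choose $Y_i\in\CW$ so that the closure $K_i$ of $h''(\{i\}\times Y_i)$ has finite $\beta$th derivative. Shrinking $Y_i$, we arrange that $K_i^{(\beta)}\sub\{z_i\}$ and that $K_i$ lies within $2^{-i}$ of $z_i$. Then $K=Z\cup\bigcup_{i\in X}K_i$ is compact, and this union is locally finite outside $Z$. So $K^{(\beta)}\sub Z$ and $K^{(\beta+\alpha+1)}=\emptyset$. Now apply (F2).
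\end{proof}

\section{Hereditary ultrafilters}

Let $E$ be the set of ordinals below $\omega_2$ of cofinality $\omega_1$. The principles $\diamondsuit$ and $\diamondsuit(E)$ hold in the constructible universe, and can be forced over any model without collapsing $\omega_1$.

\begin{theorem}\label{main}
Assume $\diamondsuit$ and $\diamondsuit(E)$, and let $S$ be a set of countable indecomposable ordinals. Some proper $\aleph_2$-c.c.\ partial order forces the following.
\begin{enumerate}
\item There is a hereditary $\omega^\delta$-ultrafilter if and only if $\delta\in S$.
\item For each $\delta\in S$ it can be chosen so that every $f:\omega\to\ff$ maps one of its members onto a discrete set with countable closure.
\end{enumerate}
\end{theorem}

We draw the consequences first.

\begin{theorem}\label{levels}
Let $\delta$ be a countable indecomposable ordinal. In some forcing extension with the same $\omega_1$, an $\omega^\alpha$-ultrafilter exists if and only if $\alpha=\delta\cdot\beta$ for some $0<\beta<\omega_1$.
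\end{theorem}

\begin{proof}
Let $S$ consist of the countable indecomposable ordinals $\ge\delta$. The ordinals $\alpha$ in question are the nonempty finite sums of members of $S$. They all occur as ranks by Lemma \ref{product}, and no others do by Lemma \ref{last}.
\end{proof}

Thus for $0<\beta<\alpha<\omega_1$ we know exactly when the existence of an ultrafilter of rank at most $\alpha$ implies that of one of rank at most $\beta$. If the interval $(\beta,\alpha]$ contains no indecomposable ordinal, the implication holds by Lemma \ref{last}. Otherwise it fails in a forcing extension.

\begin{cor}
Each of the following is consistent relative to ZFC.
\begin{enumerate}
\item There is a discrete $\omega^\omega$-ultrafilter, and there is no P-point.
\item There are $\omega^\alpha$-ultrafilters for all $0<\alpha<\omega_1$, and every one of them has a P-point as a predecessor.
\end{enumerate}
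\end{cor}

\begin{proof}
For (1) take $S=\{\omega\}$. For (2) take $S=\{1\}$, and use Lemma \ref{last} and Baumgartner's theorem that a P-point yields ultrafilters of all nonzero countable ranks.
\end{proof}

The rest of the paper proves Theorem \ref{main}. In this section we build an ultrafilter for each $\delta\in S$. Section \ref{order} introduces a partial order $\QQ(\CU)$. Section \ref{pres} shows that its iterations preserve our ultrafilter as long as no $\CU$ that is used has a predecessor of rank $\delta$. Section \ref{kill} shows that they destroy the unwanted ultrafilters.

We borrow the name for our trees from Dolecki and Mynard \cite{DM}.

\begin{defn}
A \emph{cascade} is a nonempty tree $T$ of finite sequences of natural numbers, with no infinite branch, in which each node is either a leaf labelled by a natural number or has infinitely many children. Its \emph{height} is its rank as a well-founded tree, a single leaf having height $0$. We write $|T|$ for its set of labels, $T_t$ for the cascade above a node $t$, and $T_i$ for $T_{\langle i\rangle}$. A \emph{subcascade} $T'\le T$ is a nonempty subtree which keeps infinitely many children of each of its nodes that is not a leaf of $T$.
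\end{defn}

\begin{defn}
An extension $V'\supseteq V$ is \emph{mild} if the following hold.
\begin{enumerate}
\item[(M1)] For each sequence $(v_i)_{i<\omega}\in V'$ of elements of $V$, there is a sequence $(H_i)\in V$ of finite sets with $v_i\in H_i$.
\item[(M2)] For each sequence $(P_i)_{i<\omega}\in V$ of nonempty partial orders and each sequence $(O_i)\in V'$ of dense open sets $O_i\sub P_i$, there is $(d_i)\in V$ with $d_i\in O_i$.
\item[(M3)] For each infinite $Z\sub\omega$ in $V$, each finite colouring of $[Z]^2$ in $V'$ has an infinite homogeneous set in $V$.
\end{enumerate}
\end{defn}

Note that $V$ is a mild extension of itself. We shall twice use the following observation.
\begin{enumerate}
\item[$(*)$] Let $A_i\sub\ff\sm\{z\}$ be discrete sets with $\overline{A_i}^{(\varepsilon)}=\emptyset$, such that the sets $\{\Delta(x,z):x\in A_i\}$ are pairwise disjoint. Then $A=\bigcup_iA_i$ is discrete and $\overline A^{(\varepsilon+1)}=\emptyset$.
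\end{enumerate}
Indeed, each of the clopen sets $\{x:\Delta(x,z)=l\}$ meets at most one $A_i$.

\begin{lem}\label{thin}
Let $V'$ be a mild extension, $T\in V$ a cascade of height $\varepsilon$, and let $Y\sub\omega$, $m:\omega\to\omega$ and $f:\omega\to\ff$ be in $V'$. Each of the following holds for some $T'\le T$ in $V$.
\begin{enumerate}
\item[(a)] $|T'|$ is included in $Y$ or disjoint from $Y$.
\item[(b)] Either $m$ is constant on $|T'|$, or $T'$ is not a leaf and the sets $m''|T'_i|$ are pairwise disjoint.
\item[(c)] $m''|T'|$ is outside a given ultrafilter of $V'$.
\item[(d)] $f''|T'|$ is discrete, and its closure has empty $(\varepsilon+1)$st derivative.
\end{enumerate}
\end{lem}

\begin{proof}
To \emph{thin} will mean to pass to a subcascade in $V$. All properties considered below are inherited by subcascades. So, by (M2), what can be achieved by thinning every subcascade of each $T_i$ can be achieved for all $i$ at once. Everything is trivial for a leaf.

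(a) By induction on the height, thin all the $T_i$ as required. By (M3), keep infinitely many of them for which the alternative is the same.

(b) Call a node $u$ \emph{constant} if $m$ is constant on $|T_u|$. We first show by induction that $T$ can be thinned so that
\begin{quote}
if $u$ is not constant, then each number lies in $m''|T_t|$ for only finitely many children $t$ of $u$.
\end{quote}
Arrange this within each $T_i$. By (a), arrange also that for each $v<i$, the function $m$ is always or never equal to $v$ on $|T_i|$. By (M3) we may assume that the numbers $\min m''|T_i|$ are strictly increasing or all equal to some $v$. In the first case we are done. In the second, dropping the children $i\le v$ makes the root constant.

Assume then that $T$ has this property. For nodes $t$ and $u$, with $u$ not constant, let $H(t,u)$ be the finite set of children $t'$ of $u$ such that $\min m''|T_t|\in m''|T_{t'}|$. For constant $u$ let it be empty. By (M1), enlarge $H$ to a function in $V$ with finite values. In $V$, build $T'\le T$ by adding one node at a time, taking each new child of a node $u$ outside $H(t,u)$ for all nodes $t$ already added.

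Suppose that the root of $T$ is not constant, and that two leaves of $T'$ above different children of the root have the same $m$-value. Let $t$ and $t'$ be the first nodes on their branches that are constant in $T$. They are distinct, so say that $t'$ was added later. Its parent $u$ is not constant and $t'\in H(t,u)$, a contradiction.

(c) Apply (b). If $m$ is not constant, split the children of the root into two infinite sets in $V$. The two resulting subcascades have disjoint images.

(d) By induction and (a), thin each $T_i$ so that $f''|T_i|$ is discrete, has diameter at most $2^{-i}$, and has a closure with empty $\varepsilon$th derivative. Pick a point from each of these sets. By (M3) we may assume that these points are lexicographically monotone, so the sets converge to a point $z$. By (a) we may assume that $f$ is always or never equal to $z$ on $|T|$, and the first case is trivial. In the second, $n\mapsto\Delta(f(n),z)$ is constant on no subcascade. Apply (b) to this function, and then $(*)$.
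\end{proof}

Fix a countable indecomposable ordinal $\delta$.

\begin{defn}
A \emph{$\delta$-coideal} is a nonempty family $\CC$ of subsets of $\omega$, closed under supersets, for which there is $\varepsilon<\delta$ with the following property. Each member of $\CC$ includes $|T|$ for some cascade $T$ of height at most $\varepsilon$ such that $|T'|\in\CC$ for all $T'\le T$.
\end{defn}

Members of a $\delta$-coideal are nonempty. By Lemma \ref{thin}(a), if a union of two sets is a member, then so is one of the two. In the next proposition the sets $D_j$ play the part of the equivalence classes in Laflamme's construction.

\begin{prop}\label{build}
Assume $\diamondsuit$. There is a downward directed family $\Sigma$ of $\delta$-coideals such that $\CL=\bigcap\Sigma$ is an ultrafilter and the following holds. Let $\CC\in\Sigma$, and let $\Phi$ assign to each finite sequence $(\CC_0,\dots,\CC_j)$ from $\Sigma$ a member of $\CC_j$. Then there are a sequence $(\CC_j)_{j<\omega}$ from $\Sigma$ and pairwise disjoint sets $D_j\sub\Phi(\CC_0,\dots,\CC_j)$ such that:
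\begin{enumerate}
\item[(i)] $\CR=\{B\sub\omega:\bigcup_{j\in B}D_j\in\CL\}$ is an ultrafilter with a $\delta$-witness;
\item[(ii)] there is $\CC'\in\Sigma$ such that each $C\in\CC'$ satisfies $C\cap D_j\in\CC$ for some $j$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a bijection $w:\omega\to\omega^\delta$, a nondecreasing sequence $\gamma_k<\delta$ with $\sup_k(\gamma_k+1)=\delta$, and a list $(Y_\xi)_{\xi<\omega_1}$ of the subsets of $\omega$. For each $\xi<\omega_1$ we define a decreasing sequence $(\CC^\xi_k)_{k<\omega}$ of $\delta$-coideals, so that each coideal from an earlier stage includes some $\CC^\xi_k$.

Let $\CC^0_k=\{C:C\not\sub k\}$. At stage $\xi+1$, choose $Y\in\{Y_\xi,\omega\sm Y_\xi\}$ belonging to all the $\CC^\xi_k$, and let $\CC^{\xi+1}_k=\{C:C\cap Y\in\CC^\xi_k\}$.

At a limit stage $\xi$, choose a sequence of indices from $\xi\times\omega$ whose coideals $\CE_0\supseteq\CE_1\supseteq\cdots$ are coinitial among those defined so far. Read the $\xi$th term of a $\diamondsuit$-sequence as a function from $(\xi\times\omega)^{<\omega}$ to subsets of $\omega$, and let $D_j$ be its value at the first $j+1$ chosen indices. If the $D_j$ are pairwise disjoint and $D_j\in\CE_j$ for all $j$, put
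\begin{equation}\label{step}
\CC^\xi_k=\bigl\{C:\ \ot w''\{j\ge k:C\cap D_j\in\CE_k\}\ge\omega^{\gamma_k}\bigr\}.
\end{equation}
Otherwise put $\CC^\xi_k=\CE_k$.

The families \eqref{step} decrease with $k$, and $\bigcup_jD_j\in\CC^\xi_k\sub\CE_k$. To see that they are $\delta$-coideals, note that if $\ot w''J=\omega^\gamma$, then $J$ is the set of labels of a cascade of height at most $\gamma$ all of whose subcascades have $w$-image of type $\omega^\gamma$. This follows by induction on $\gamma$, cutting $w''J$ into consecutive intervals of nondecreasing indecomposable types less than $\omega^\gamma$. Given $C\in\CC^\xi_k$, take such a cascade for $\gamma=\gamma_k$ and a subset $J$ of $\{j\ge k:C\cap D_j\in\CE_k\}$. Replace each leaf $j$ by a cascade witnessing $C\cap D_j\in\CE_k$. All subcascades of the result have their sets of labels in $\CC^\xi_k$. If $\varepsilon$ is the bound for $\CE_k$, its height is at most $\varepsilon+\gamma_k$. This is less than $\delta$ because $\delta$ is indecomposable.

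Let $\Sigma$ consist of all the $\CC^\xi_k$. By directedness, if a union of two sets is in $\CL=\bigcap\Sigma$, then so is one of them. Also $\CL$ contains $\omega$, is closed under supersets, and contains no finite set and no two complementary sets. So it is an ultrafilter.

Now let $\CC$ and $\Phi$ be given. We first make the values disjoint. To a sequence $(\CE_0,\dots,\CE_j)$ from $\Sigma$ we attach, by recursion on $j$, a coideal $\CC_j\in\Sigma$ and a set $D_j\notin\CL$. Choose $\CC_j\sub\CE_j$ with $\bigcup_{i<j}D_i\notin\CC_j$. Then $\Phi(\CC_0,\dots,\CC_j)\sm\bigcup_{i<j}D_i$ is in $\CC_j$, and by Lemma \ref{thin}(c) it has a subset $D_j\in\CC_j\sm\CL$.

Regard $(\CE_0,\dots,\CE_j)\mapsto D_j$ as a function of the indices. It is guessed at a limit stage $\xi$ later than the stage of $\CC$, and there \eqref{step} applies. Since $\CL\sub\CC^\xi_k$ for every $k$, all the sets $\bigcup_{j\ge k}D_j$ are in $\CL$, and $w$ is a $\delta$-witness for $\CR$. This gives (i). For (ii), choose $k$ with $\CE_k\sub\CC$ and take $\CC'=\CC^\xi_k$.
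\end{proof}

\section{The partial order}\label{order}

Our partial order is a variant of the orders $\QQ^1_{I,h}$ and $\QQ^2_{I,h}$ from Shelah's paper \cite{ShD} on nowhere dense ultrafilters. Variables are tied together by equality, as in the first, while the remaining digits may depend on earlier variables, as in the second.

Let $\Omega$ be the set of sequences $y=(y_i)_{i<\omega}$ in which $y_i$ is a binary string of length $i$. Let $\Omega_k$ be the finite set of their initial parts $(y_0,\dots,y_k)$.

\begin{defn}
A \emph{substitution} is a pair $\pi=(\varphi_\pi,e_\pi)$ of maps $\varphi_\pi:\Omega\to\Omega$ and $e_\pi:\omega\to\omega$ such that, for all $n$ and $y$:
\begin{enumerate}
\item $\varphi_\pi(y)_n$ depends only on $y_0,\dots,y_n$;
\item $e_\pi(n)\le n$, and $\varphi_\pi(y)_n$ extends the string $y_{e_\pi(n)}$.
\end{enumerate}
Substitutions form a monoid under $\pi\pi'=(\varphi_\pi\circ\varphi_{\pi'},\,e_{\pi'}\circ e_\pi)$. For an ultrafilter $\CU$, let $\QQ(\CU)$ consist of the substitutions $p$ for which $e_p$ is $\CU$-nonconstant, with $q\le p$ if $q=p\pi$ for some substitution $\pi$.
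\end{defn}

By (1), $\varphi_\pi$ also acts on each $\Omega_k$. Since $y_0$ is empty, (2) is no restriction when $e_\pi(n)=0$. We say that $\pi$ \emph{fixes $k$} if $\varphi_\pi(y)_i=y_i$ and $e_\pi(i)=i$ for all $i\le k$ and all $y$.

For $s\in\Omega_k$, let $\sigma_s$ be the substitution which overwrites $y_0,\dots,y_k$ by $s$, with $e_{\sigma_s}(i)=0$ for $i\le k$ and $e_{\sigma_s}(i)=i$ for $i>k$. Put $p[s]=p\sigma_s$. If $l\ge k$ and $u\in\Omega_l$, then $p[s][u]=p[t]$, where $t$ is $u$ with its beginning overwritten by $s$. For $t\in\Omega_k$ and $s=\varphi_\pi(t)$ we have $\pi\sigma_t=\sigma_s\pi\sigma_t$. Therefore
\begin{equation}\label{stem}
q=p\pi\quad\text{implies}\quad q[t]\le p[\varphi_\pi(t)].
\end{equation}
In particular $\{p[s]:s\in\Omega_k\}$ is predense below $p$.

Extending a condition $p$ shrinks the range of $\varphi_p$, and the $n$th coordinate of $\varphi_{p[s]}$ is constant for $s\in\Omega_n$. So a generic filter determines a point $x\in\Omega$, and each $p$ forces that $x_n\in\{\varphi_p(y)_n:y\in\Omega\}$.

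A limit of conditions need not be a condition. Shelah deals with this by stealing a strategy in a game. We keep the two plays side by side.

\begin{defn}
A \emph{$k$-pair} is a pair $\bar p=(p^0,p^1)$ of conditions such that $e_{p^0}(n)=e_{p^1}(n)$ whenever one of these numbers exceeds $k$. Its \emph{components} are the conditions $p^i[s]$ for $(i,s)\in2\times\Omega_k$. Put $e_{\bar p}=\max(e_{p^0},e_{p^1})$. For $k$-pairs, $\bar q\preceq_k\bar p$ means that each $q^i$ is $p^i\pi^i$ for some $\pi^i$ fixing $k$, and that $\min(e_{\bar q},k)=\min(e_{\bar p},k)$ pointwise.
\end{defn}

The relation $\preceq_k$ is transitive, and by \eqref{stem} it strengthens each component. A $k$-pair is also an $l$-pair for $l\ge k$, and $(p,p)$ is a $k$-pair for all $k$.

\begin{lem}\label{pairs}
\begin{enumerate}
\item If $\bar p$ is a $k$-pair, $s\in\Omega_k$ and $r\le p^i[s]$, then there is $\bar q\preceq_k\bar p$ with $q^i[s]\le r$.
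\item Let $k_0<k_1<\cdots$, and let $\bar p_j$ be $k_j$-pairs with $\bar p_{j+1}\preceq_{k_{j+1}}\bar p_j$. There are $i<2$ and $q\in\QQ(\CU)$ such that for each $j$ we have $q=p^i_j\pi$ for some $\pi$ fixing $k_{j+1}$. In particular, the components of each $\bar p_j$ are predense below $q$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Say $i=0$ and $r=p^0\sigma_s\pi$. Write $(\varphi,e)=\sigma_s\pi\sigma_s$. Each value of $e$ is $0$ or exceeds $k$. Define substitutions $\pi^0,\pi^1$ fixing $k$ as follows. For $n>k$, let
\[
e_{\pi^0}(n)=e(n),\qquad \varphi_{\pi^0}(y)_n=\varphi(y)_n,\qquad e_{\pi^1}(n)=\max(e(n),k),
\]
and let $\varphi_{\pi^1}(y)_n$ be $y_{e_{\pi^1}(n)}$ padded with zeros. Put $q^0=p^0\pi^0$ and $q^1=p^1\pi^1$. Since $\pi^0\sigma_s=\sigma_s\pi\sigma_s$, we have $q^0[s]=r[s]$, and so $q^0$ is a condition.

Where $e_{\bar p}(n)\le k$, the values $e_{p^0}(n)$ and $e_{p^1}(n)$ have not changed. Elsewhere the new values are either equal and greater than $k$, or are $0$ and $k$ respectively. So $q^1$ is a condition too, $\bar q$ is a $k$-pair, and $\bar q\preceq_k\bar p$.

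(2) Write $p^i_{j+1}=p^i_j\pi^i_j$ with $\pi^i_j$ fixing $k_{j+1}$. Multiplying on the right by a substitution that fixes $n$ changes neither the $n$th coordinate of $\varphi$ nor $e(n)$. So the infinite product $\pi^i_j\pi^i_{j+1}\cdots$ converges coordinatewise to a substitution fixing $k_{j+1}$, and $q^i=p^i_j\pi^i_j\pi^i_{j+1}\cdots$ does not depend on $j$. For each $j$,
\[
\{n:\max(e_{q^0}(n),e_{q^1}(n))<k_j\}=\{n:e_{\bar p_j}(n)<k_j\}\notin\CU .
\]
Hence one of $e_{q^0}$ and $e_{q^1}$ is $\CU$-nonconstant.
\end{proof}

By finitely many applications of (1) we can move all components of a pair into a given dense open set. Doing so for the dense open sets of a countable elementary submodel, and applying (2), we see that $\QQ(\CU)$ is proper. In the same way, given a name $\dot Y$ for a subset of $\omega$, there are densely many $q$ which \emph{read} $\dot Y$, in the sense that $q[s]$ decides $n\in\dot Y$ for all $n$ and all $s\in\Omega_n$.

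From now on $(\PP_\alpha,\dot\QQ_\beta:\alpha\le\omega_2,\beta<\omega_2)$ is a countable support iteration in which each $\dot\QQ_\beta$ is forced to be trivial or of the form $\QQ(\dot\CU_\beta)$. A trivial order has a single $k$-pair, all of whose components are trivial. We take $p(\beta)\in\dot\QQ_\beta$ to be forced by every condition of $\PP_\beta$, and write $G_\beta$ for the generic filter on $\PP_\beta$. Recall that a condition belongs to $G_\alpha$ exactly when each of its coordinates belongs to the generic filter on the corresponding iterand. We now set up fusion in the manner of Baumgartner and Laver \cite{BL}.

\begin{defn}
Let $F\sub\alpha$ be finite. An \emph{$(F,k)$-state} $a$ is like a condition of $\PP_\alpha$, except that for $\beta\in F$ the coordinate $a(\beta)$ is a name for a $k$-pair. For $\tau:F\to2\times\Omega_k$, the \emph{component} $a*\tau\in\PP_\alpha$ is obtained by replacing each such $a(\beta)$ by its component with index $\tau(\beta)$. An $(F,k)$-state $b$ \emph{refines} $a$ if $\PP_\beta$ forces $b(\beta)\preceq_ka(\beta)$ for $\beta\in F$, and forces $b(\beta)\le a(\beta)$ for all other $\beta$. It refines $a$ \emph{below $\beta$} if, in addition, $b$ and $a$ agree on $[\beta,\alpha)$.
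\end{defn}

If $r\le a*\tau$, then $a$ has a refinement $b$ with $b*\tau\le r$. To define $b(\beta)$, work in $V[G_\beta]$. If $r(\beta)\le(a*\tau)(\beta)$, use Lemma \ref{pairs}(1) when $\beta\in F$, and take $r(\beta)$ when $\beta\notin F$. Otherwise keep $a(\beta)$. Induction on $\beta$ gives $(b*\tau)\rest\beta\le r\rest\beta$. Likewise, any strengthening of $(a*\tau)\rest\beta$ can be achieved by refining below $\beta$. Since a refinement strengthens every component, we can treat the finitely many components one after another without losing earlier gains.

An $(F,k)$-state counts as an $(F',k')$-state for $F'\supseteq F$ and $k'\ge k$, after doubling its coordinates in $F'\sm F$. Each new component extends an old one. In particular, conditions count as states.

A \emph{fusion sequence below $p$} is a sequence of $(F_j,k_j)$-states $a_j$ with these properties: the $k_j$ strictly increase; the $F_j$ increase and cover the supports of all the states; $a_0$ refines $p$; and $a_{j+1}$ refines $a_j$ as an $(F_{j+1},k_{j+1})$-state. The sets $F_j$ will always be supplied by a bookkeeping rule depending on the earlier states. The \emph{limit} of the sequence is the condition $q$ obtained by applying Lemma \ref{pairs}(2) at each coordinate in $\bigcup_jF_j$. Then $q\le p$, and
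\begin{equation}\label{limit}
q\Vdash\text{for each $j$, some component of $a_j$ belongs to $G_\alpha$.}
\end{equation}
Indeed, if $q\in G_\alpha$, then the generic filter at $\beta$ contains a component of $a_j(\beta)$ when $\beta\in F_j$, and contains $a_j(\beta)$ otherwise.

\section{Preservation}\label{pres}

We first show how to force many numbers into a set. Fix $0<\alpha\le\omega_2$, a condition $p\in\PP_\alpha$, and a name $\dot Y$ for a subset of $\omega$. There are two cases.
\begin{itemize}
\item If $\alpha$ is a limit, then for an $(F,k)$-state we let $\beta$ be the least ordinal with $F\sub\beta$.
\item If $\alpha=\beta+1$, we assume that $p\rest\beta$ forces that $\dot\QQ_\beta=\QQ(\dot\CU_\beta)$ and that $p(\beta)$ reads $\dot Y$. We use only states with $\beta\in F$.
\end{itemize}
In the inductions below, the assumption in the second case costs nothing: a trivial last step is covered by the induction hypothesis, and otherwise we can extend $p$.

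As in the preservation theorem for P-points of Blass and Shelah \cite{BS}, we look at the numbers which can still be forced into $\dot Y$ over $V[G_\beta]$. For a component $a*\tau$, let $\dot A_\tau$ be the $\PP_\beta$-name for
\[
\{n:\text{some $r\le a*\tau$ with $r\rest\beta\in G_\beta$ forces $n\in\dot Y$}\}.
\]
Then $a*\tau$ forces $\dot Y\sub\dot A_\tau$. So if $a*\tau$ forces $\dot Y$ to meet a given ground model set, then $(a*\tau)\rest\beta$ forces $\dot A_\tau$ to meet it.

In the limit case, we say that $a$ is \emph{ready for $n$} if all its components force $n\in\dot Y$. In the successor case, we say so if each $(a*\tau)\rest\beta$ forces that some extension of $(a*\tau)(\beta)$ forces $n\in\dot Y$.

\begin{lem}\label{ready}
Suppose that $b$ refines $a$ below $\beta$, and that $(b*\tau)\rest\beta\Vdash n\in\dot A_\tau$ for every $\tau$. Then some refinement of $b$ is ready for $n$.
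\end{lem}

\begin{proof}
In the successor case $b$ itself is ready. In the limit case, refine $b$ below $\beta$ so that for each $\tau$ there is $r_\tau\le a*\tau$ which forces $n\in\dot Y$ and satisfies $(b*\tau)\rest\beta\le r_\tau\rest\beta$. Order the indices $\tau$. For $\eta\ge\beta$, redefine $b(\eta)$ in $V[G_\eta]$ as follows. If $\tau$ is the first index with $r_\tau\rest\beta\in G_\beta$, and $r_\tau(\eta)\le a(\eta)$, take $r_\tau(\eta)$. In all other cases keep $a(\eta)$.

If a component of the new state is in $G_\alpha$, then such a first index $\tau$ exists, and $r_\tau\rest\eta\in G_\eta$ by induction on $\eta\le\alpha$. So $n\in Y$.
\end{proof}

\begin{lem}\label{decide}
Let $(a_j)$ be a fusion sequence below $p$, with limit $q$, such that $a_j$ is ready for $n_j$ and $k_{j+1}\ge n_j$.
\begin{enumerate}
\item If $\alpha$ is a limit, then $q\Vdash\{n_j:j<\omega\}\sub\dot Y$.
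\item If $\alpha=\beta+1$ and $q\rest\beta\in G_\beta$, then in $V[G_\beta]$ there is a predecessor $\CW$ of $\CU_\beta$ such that, for each $B\sub\omega$ outside $\CW$, some extension of $q(\beta)$ forces $\{n_j:j\in B\}\sub\dot Y$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from \eqref{limit}. For (2), work in $V[G_\beta]$. Write $\bar p_j=a_j(\beta)$ and $r=q(\beta)$, and let $i$ be the side chosen in Lemma \ref{pairs}(2).

Fix $j$ and $s\in\Omega_{k_j}$. By \eqref{limit}, some $(a_j*\tau)\rest\beta$ is in $G_\beta$, and this condition does not depend on $\tau(\beta)$. So $p^i_j[s]$ has an extension forcing $n_j\in\dot Y$. That extension is compatible with $p^i_j[t]$ for some $t=t_j(s)\in\Omega_{k_{j+1}}$ extending $s$. Since $p(\beta)$ reads $\dot Y$ and $k_{j+1}\ge n_j$, \eqref{stem} shows that $p^i_j[t]$ decides $n_j\in\dot Y$, and so forces it. As $r[t]\le p^i_j[t]$, we have
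\[
r[t_j(s)]\Vdash n_j\in\dot Y .
\]

Let $\CW$ be the image of $\CU_\beta$ under the map sending $n$ to the least $j$ with $e_r(n)\le k_{j+1}$. Given $B\notin\CW$, define a substitution $\pi$ by recursion on the coordinates. On an interval $(k_j,k_{j+1}]$ with $j\in B$, let $e_\pi$ be $0$, and let $\varphi_\pi(y)$ agree with $t_j(s)$, where $s\in\Omega_{k_j}$ is the part of $\varphi_\pi(y)$ already defined. On the other coordinates let $\pi$ be the identity.

The functions $e_{r\pi}$ and $e_r$ agree on a member of $\CU_\beta$, so $r\pi$ is a condition. For $j\in B$ and $u\in\Omega_{k_{j+1}}$, \eqref{stem} gives $(r\pi)[u]\le r[t_j(s)]$ for some $s$. Hence $r\pi$ forces $n_j\in\dot Y$.
\end{proof}

We say that $Y$ is \emph{constant on} $C$ if $C\sub Y$ or $C\cap Y=\emptyset$.

\begin{lem}\label{split}
Let $Z\sub\omega$ be an infinite set in $V$. Every $Y\sub\omega$ in $V[G_\alpha]$ is constant on an infinite subset of $Z$ that lies in $V$.
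\end{lem}

\begin{proof}
We use induction on $\alpha$, the case $\alpha=0$ being trivial. We may assume that $p$ forces $\dot Y$ to meet every infinite ground model subset of $Z$, and we look for an extension forcing one of them into $\dot Y$.

We build a fusion sequence below $p$. At step $j$ let $a$ be the current state. Each $(a*\tau)\rest\beta$ forces that $\dot A_\tau$ meets every infinite ground model subset of $Z$. By the induction hypothesis, it forces that each such set has an infinite ground model subset included in $\dot A_\tau$. Treating the components in turn, we find an infinite $Z'\sub Z$ and a refinement $b$ of $a$ below $\beta$ such that each $(b*\tau)\rest\beta$ forces $Z'\sub\dot A_\tau$. Pick $n_j\in Z'$ larger than the numbers picked before. Let $a_j$ be ready for $n_j$, by Lemma \ref{ready}, and take $k_{j+1}>\max(k_j,n_j)$.

Now apply Lemma \ref{decide}. In the successor case, let $B$ be the set of even numbers or the set of odd numbers, whichever is outside $\CW$.
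\end{proof}

\begin{cor}\label{mild}
Each $V[G_\alpha]$ is a mild extension of $V$.
\end{cor}

\begin{proof}
In each case we build a fusion sequence below a given condition and use \eqref{limit}. For (M1), let each component of $a_j$ decide $\dot v_j$. For (M2), treat the components in turn while descending in $P_j$, to obtain one $d_j$ which they all force into $\dot O_j$.

For (M3), let $\dot c$ name the colouring and put $Z_0=Z$. At step $j$ let $n_j=\min Z_j$. Applying Lemma \ref{split} to the components in turn, find an infinite $Z_{j+1}\sub Z_j\sm\{n_j\}$ such that each component forces $\dot c(\{n_j,n\})$ to be the same for all $n\in Z_{j+1}$. The limit forces that, for $j<l$, the colour of $\{n_j,n_l\}$ depends only on $j$. Lemma \ref{split}, applied to the ground model set $\{n_j:j<\omega\}$, now gives a homogeneous set.
\end{proof}

For the rest of this section, $\delta$, $\Sigma$ and $\CL$ are as in Proposition \ref{build}, in the ground model.

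\begin{lem}\label{classes}
In $V[G_\alpha]$, suppose that a family $\DD_\nu$ of subsets of $\omega$ is given for each finite sequence $\nu$ of ground model subsets of $\omega$. Suppose that for each $\nu$ there is $X\in\CL$ such that every cascade $T\in V$ of height less than $\delta$ with $|T|\sub X$ has a subcascade $T'\in V$ with $|T'|\in\DD_\nu$. Suppose also that each $\DD_\nu$ is closed under subsets.

Then for each $\CC\in\Sigma$ there are sequences $(C_j)$ and $(D_j)$ in $V$ such that $D_j\sub C_j\in\DD_{(C_0,\dots,C_{j-1})}$, and the $D_j$ are pairwise disjoint and satisfy \textup{(i)} and \textup{(ii)} of Proposition \ref{build} in $V$.
\end{lem}

\begin{proof}
Let $p$ force the hypothesis. In $V$, we attach to each sequence $(\CC_0,\dots,\CC_j)$ from $\Sigma$ a state $a_j$ and a set $C_j=\Phi(\CC_0,\dots,\CC_j)$, so that along every infinite sequence the states form a fusion sequence below $p$.

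At step $j$ put $\nu=(C_0,\dots,C_{j-1})$. Refine the current state so that each component decides a set in $\CL$ that works for $\dot\DD_\nu$. The intersection $X$ of these sets is in $\CL\sub\CC_j$. Take a cascade $T$ of height less than $\delta$, with $|T|\sub X$, all of whose subcascades have their sets of labels in $\CC_j$. Treating the components in turn, find $T'\le T$ and a refinement $a_j$ all of whose components force $|T'|\in\dot\DD_\nu$. Put $C_j=|T'|$.

Apply Proposition \ref{build} to $\Phi$ and $\CC$. By \eqref{limit}, the limit of the corresponding fusion sequence forces the conclusion.
\end{proof}

\begin{lem}\label{exact}
If $\CL$ generates an ultrafilter $\CL'$ in $V[G_\alpha]$, then $\CL'$ is there a hereditary $\omega^\delta$-ultrafilter with property \textup{(2)} of Theorem \ref{main}.
\end{lem}

\begin{proof}
Work in $V[G_\alpha]$. Let $m:\omega\to\omega$ be $\CL'$-nonconstant, and let $f:\omega\to\ff$. Call $C$ \emph{light} if $m''C\notin m(\CL')$. Let $\DD_\nu$ consist of the light sets $C$ such that:
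\begin{itemize}
\item $m''C$ is disjoint from the $m$-images of all light terms of $\nu$;
\item $f''C$ is discrete and its closure has empty $\delta$th derivative.
\end{itemize}
Choose $X\in\CL$ whose $m$-image avoids those of the light terms of $\nu$. By Corollary \ref{mild} and Lemma \ref{thin}(c),(d), this $X$ is as required in Lemma \ref{classes}. We obtain sets $D_j$ with pairwise disjoint $m$-images, each satisfying the second condition above.

The map sending $D_j$ to $j$ takes $\CL'$ to the ultrafilter generated by $\CR$, which has a $\delta$-witness. This map factors through $m$ on $\bigcup_jD_j\in\CL$. So $\rho(m(\CL'))\ge\delta$.

Next, given $f$, let $z$ be its limit along $\CL'$. We claim that there is $X\in\CL'$ such that $f''X$ is discrete and its closure has empty $(\delta+1)$st derivative. This is clear if $f^{-1}\{z\}\in\CL'$. Otherwise, use the sets $D_j$ above for $m(n)=\Delta(f(n),z)$, with $m(n)=0$ where $f(n)=z$. By $(*)$, the set $X=\bigcup_jD_j\sm f^{-1}\{z\}$ works. The claim gives property (2), and by (F4) and (F2) it gives $\rho(\CL')\le\delta$.
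\end{proof}

\begin{prop}\label{preserve}
Suppose it is forced, at each nontrivial stage $\beta$, that $\dot\CU_\beta$ has no predecessor of rank $\delta$. Then $\CL$ generates an ultrafilter in $V[G_\alpha]$ for all $\alpha\le\omega_2$.
\end{prop}

\begin{proof}
We use induction on $\alpha$. We may assume that $p$ forces $\dot Y$ to meet every member of $\CL$, and we look for an extension forcing a member of $\CL$ into $\dot Y$.

By Lemma \ref{thin}(a), Lemma \ref{classes} applies to the family of sets on which $Y$ is constant. Using clause (ii), we obtain in $V$:
\begin{enumerate}
\item[$(**)$] For all $r\in\PP_\alpha$ and $\CC\in\Sigma$ there are $r'\le r$ and $\CC'\in\Sigma$ such that each member of $\CC'$ has a subset in $\CC$ on which $r'$ forces $\dot Y$ to be constant.
\end{enumerate}

As in Lemma \ref{classes}, we define $\Phi$ together with fusion sequences below $p$. Suppose that $(\CC_0,\dots,\CC_j)$ is given, and that the current state, viewed as an $(F_j,k_j)$-state, has $N$ components. Apply $(**)$ to them in turn, starting from $\CE_0=\CC_j$ and passing from $\CE_l$ to $\CE_{l+1}=\CE_l'$. Call the resulting state $a$. By shrinking $N$ times, we see that each member of $\CE_N$ has a subset in $\CC_j$ on which every component of $a$ forces $\dot Y$ to be constant.

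Each $(a*\tau)\rest\beta$ forces that $\dot A_\tau$ meets every member of $\CL$. By the induction hypothesis, it forces that $\dot A_\tau$ includes one. Hence there are $X\in\CL$ and a refinement $b$ of $a$ below $\beta$ such that each $(b*\tau)\rest\beta$ forces $X\sub\dot A_\tau$. Since $X\in\CE_N$, it has a subset $C_j\in\CC_j$ on which every component forces $\dot Y$ to be constant. Pick $n_j\in C_j$. By Lemma \ref{ready}, refine $b$ to a state $a_j$ ready for $n_j$. Take $k_{j+1}>\max(k_j,n_j)$, and put $\Phi(\CC_0,\dots,\CC_j)=C_j$.

Proposition \ref{build} now gives an infinite sequence $(\CC_j)$, sets $D_j\sub C_j$, and an ultrafilter $\CR$. Let $q$ be the limit of the corresponding fusion sequence. By \eqref{limit}, $q$ forces that $D_j\sub\dot Y$ whenever $n_j\in\dot Y$. If $\alpha$ is a limit, Lemma \ref{decide}(1) shows that $q$ forces the member $\bigcup_jD_j$ of $\CL$ into $\dot Y$.

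If $\alpha=\beta+1$, work in $V[G_\beta]$ with $q\rest\beta\in G_\beta$, and take $\CW$ from Lemma \ref{decide}(2). Here $\CR$ generates a predecessor of the ultrafilter generated by $\CL$, and this predecessor has rank $\delta$ by Lemma \ref{exact}. By assumption $\CW$ does not have rank $\delta$. So there is $B\in\CR\sm\CW$, and some extension of $q(\beta)$ forces the member $\bigcup_{j\in B}D_j$ of $\CL$ into $\dot Y$.
\end{proof}

\section{The model}\label{kill}

It remains to see that $\QQ(\CU)$ destroys a hereditary ultrafilter $\CU$ for good. The generic point will give, for any extension of $\CU$, a nonconstant function which lies below all the old nonconstant functions. Lemma \ref{small} forbids this if the rank stays the same.

\begin{lem}\label{cover}
Let $V'$ be a mild extension, and let $\theta$ be a countable ordinal of $V$. Every $A\sub\theta$ in $V'$ of type less than $\omega^\gamma$ is included in a subset of $\theta$ in $V$ of type less than $\omega^\gamma$. For an $\omega$-sequence of such sets, the sequence of covers can be taken in $V$.
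\end{lem}

\begin{proof}
The second statement follows from the first by (M1) and (F1). We prove the first by induction on $\theta$, for all $\gamma$. Only the case where $\gamma>0$ and $\theta$ is a limit needs an argument. In $V$, cut $\theta$ into consecutive bounded intervals $J_i$, $i<\omega$. There are $\gamma'<\gamma$ and $k$ such that $\ot(A\cap J_i)<\omega^{\gamma'}$ for all $i\ge k$. By the induction hypothesis, (M1) and (F1), these pieces are covered by a ground model sequence of sets $B_i\sub J_i$ of type less than $\omega^{\gamma'}$. Their union has type at most $\omega^{\gamma'}$. The rest of $A$ is bounded in $\theta$, so the induction hypothesis covers it too.
\end{proof}

We say that a string $s$ \emph{occurs at $d$} in a binary sequence if the sequence extends $t^\frown s$ for some $t$ of length $d$. The next density argument adapts the one behind \cite{ShD}; heredity is what provides the bound $g$.

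\begin{lem}\label{generic}
Let $\CU$ be hereditary, $g:\omega\to\omega$ be $\CU$-nonconstant, and $(s_d)_{d<\omega}$ be a sequence of binary strings. Then $\QQ(\CU)$ forces that there is $X\in\CU$ such that, for each $n\in X$, some $s_d$ with $d+|s_d|\le g(n)$ occurs at $d$ in $x_n$.
\end{lem}

\begin{proof}
Let $\varepsilon=\rho(\CU)$ and fix a condition $p$. The ultrafilter $e_p(\CU)$ also has rank $\varepsilon$, so it has an $\varepsilon$-witness $w$. Apply Lemma \ref{small} to $w\circ e_p$ and $g$, obtaining sets $A_l$, and put
\[
f(i)=\min\bigl(\{i\}\cup\{l:w(i)\in A_l\}\bigr).
\]
By (F1), $f\circ e_p$ is $\CU$-nonconstant. Also $f\circ e_p\le g$ on a member of $\CU$.

Define a substitution $\pi$ as follows. If $d$ is the largest number with $d+|s_d|\le f(i)$, let $e_\pi(i)=d$, and let $\varphi_\pi(y)_i$ be $y_d{}^\frown s_d$ padded with zeros. If there is no such $d$, let $e_\pi(i)=0$ and use only zeros. Then $e_\pi\circ e_p$ is $\CU$-nonconstant, so $p\pi$ is a condition. It forces the conclusion, because $\varphi_{p\pi}(y)_n$ extends $\varphi_\pi(y)_{e_p(n)}$ for all $y$.
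\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For each $\delta\in S$, let $\CL_\delta$ be given by Proposition \ref{build}.

Our iterands are proper and of size at most $\mathfrak c$, and CH holds in $V$. We use the standard facts about such iterations \cite{Abr,ShP}. The order $\PP_{\omega_2}$ is proper and $\aleph_2$-c.c. For $\alpha<\omega_2$, $\PP_\alpha$ has a dense subset of size at most $\aleph_1$ and forces CH. No real appears for the first time at a limit stage of uncountable cofinality. So, by the usual coding of names, $\diamondsuit(E)$ supplies $\PP_\alpha$-names $\dot\CU_\alpha$ during the construction such that, for every ultrafilter $\CV$ of $V'=V[G_{\omega_2}]$, there are stationarily many $\alpha\in E$ with $\CU_\alpha=\CV\cap V[G_\alpha]$.

Let $\QQ_\alpha=\QQ(\CU_\alpha)$ if, in $V[G_\alpha]$, $\CU_\alpha$ is a hereditary ultrafilter whose rank is not in $S$. Otherwise let $\QQ_\alpha$ be trivial. By Proposition \ref{preserve} and Lemma \ref{exact}, each $\CL_\delta$ generates in $V'$ a hereditary $\omega^\delta$-ultrafilter with property (2).

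Suppose that $\CV$ is a hereditary ultrafilter of rank $\varepsilon\notin S$ in $V'$, and let $h$ be an $\varepsilon$-witness for it. Being hereditary of rank $\varepsilon$ is expressible in second order arithmetic with a predicate for $\CV$ and a real parameter. The sets of reals of the models $V[G_\alpha]$, $\alpha<\omega_2$, have size $\aleph_1$, and form a chain which is continuous at the points of $E$ and exhausts the reals of $V'$. So they give elementary substructures for all $\alpha\in E$ in some club. We can therefore fix $\alpha$ such that $h\in V[G_\alpha]$, and $\CU_\alpha=\CV\cap V[G_\alpha]$ is hereditary of rank $\varepsilon$ in $V[G_\alpha]$. Let $x\in\Omega$ be the generic point added at stage $\alpha$.

Define $z\in\ff$ by $z(d)=\lim_{n\to\CV}x_n(d)$, and put $m(n)=\Delta(x_n,z)$. This function is $\CV$-nonconstant. By Lemmas \ref{small} and \ref{cover}, there is a sequence $(A_l)\in V$ of sets of type less than $\omega^\varepsilon$ such that $\{n:h(n)\in A_{m(n)}\}\in\CV$. The function
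\[
g(n)=\min\bigl(\{n\}\cup\{l:h(n)\in A_l\}\bigr)
\]
belongs to $V[G_\alpha]$, is $\CU_\alpha$-nonconstant, and satisfies $g\le m$ on a member of $\CV$.

On the other hand, for each $d$, the strings which do not occur at $d$ in $z$ form a dense open set of strings. By (M2) there is a sequence $(s_d)\in V$ such that $s_d$ does not occur at $d$ in $z$. By Lemma \ref{generic}, applied in $V[G_\alpha]$, for all $n$ in a member of $\CU_\alpha$ the string $x_n$ differs from $z$ below $g(n)$. So $m<g$ on a member of $\CV$, a contradiction.
\end{proof}

\section{Conclusion}

Lemma \ref{last} and Theorem \ref{main} describe all the possible sets of ranks of hereditary ultrafilters. The set of ranks of all ordinal ultrafilters is more constrained. It is closed under addition, and it contains every nonzero countable ordinal as soon as it contains $1$. Baumgartner's proof of the last fact passes limit ordinals by taking a sum along a P-point, and we do not know a substitute for this.

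\medskip
\noindent{\bf Open Problem 1:} If $\delta$ is the least rank of an ordinal ultrafilter, must every nonzero countable multiple of $\delta$ be a rank? In particular, does the existence of an $\omega^\omega$-ultrafilter imply that of an $\omega^{\omega^2}$-ultrafilter?

\medskip
\noindent{\bf Open Problem 2:} Can the conclusion of Theorem \ref{levels}, for $\delta>1$, hold with $\mathfrak c>\aleph_2$?

\begin{thebibliography}{99}

\bibitem{Abr} U. Abraham, \emph{Proper forcing}, in: Handbook of Set Theory, Springer, 2010, 333--394.

\bibitem{BCG} E. Balderas, D. Chodounsk\'y and O. Guzm\'an, \emph{Shelah ultrafilters}, arXiv:2512.08081.

\bibitem{Bau} J. E. Baumgartner, \emph{Ultrafilters on $\omega$}, J. Symbolic Logic 60 (1995), 624--639.

\bibitem{BL} J. E. Baumgartner and R. Laver, \emph{Iterated perfect-set forcing}, Ann. Math. Logic 17 (1979), 271--288.

\bibitem{BS} A. Blass and S. Shelah, \emph{There may be simple $P_{\aleph_1}$- and $P_{\aleph_2}$-points and the Rudin--Keisler ordering may be downward directed}, Ann. Pure Appl. Logic 33 (1987), 213--243.

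\bibitem{Bre} J. Brendle, \emph{Between P-points and nowhere dense ultrafilters}, Israel J. Math. 113 (1999), 205--230.

\bibitem{CG} D. Chodounsk\'y and O. Guzm\'an, \emph{There are no P-points in Silver extensions}, Israel J. Math. 232 (2019), 759--773.

\bibitem{CGV} D. Chodounsk\'y, O. Guzm\'an and J. Verner, \emph{An easy proof that there may be no P-points}, arXiv:2608.26454.

\bibitem{DM} S. Dolecki and F. Mynard, \emph{Cascades and multifilters}, Topology Appl. 104 (2000), 53--65.

\bibitem{HO} S. Horvath and T. \"Ozalp, \emph{Laver ultrafilters}, arXiv:2602.01478.

\bibitem{Laf} C. Laflamme, \emph{A few special ordinal ultrafilters}, J. Symbolic Logic 61 (1996), 920--927.

\bibitem{ShP} S. Shelah, \emph{Proper and Improper Forcing}, second edition, Springer, 1998.

\bibitem{ShD} S. Shelah, \emph{There may be no nowhere dense ultrafilter}, in: Logic Colloquium '95, Lecture Notes in Logic 11, Springer, 1998; arXiv:math/9611221.

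\bibitem{ShN} S. Shelah, \emph{Nice $\aleph_1$ generated non-P-points, I}, arXiv:1112.0819.

\bibitem{Sta} A. Starosolski, \emph{Cascades, order and ultrafilters}, Ann. Pure Appl. Logic 165 (2014); arXiv:1201.2146.

\bibitem{Wim} E. L. Wimmers, \emph{The Shelah P-point independence theorem}, Israel J. Math. 43 (1982), 28--48.

\end{thebibliography}

\end{document}
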